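\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\pa}{\partial}

\begin{document}

\title[Non-existence of conformal powers of the Laplacian]
{A short proof of the non-existence theorem for conformally
invariant powers of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and Hirachi proved that in even dimension $n\ge4$ no natural
conformally invariant operator between densities has principal part
$\Delta^k$ with $k>n/2$. We give a short, self-contained proof, valid
for all signatures and weights. It uses one conformal vector field on
flat space, one sequence of monomials, and two counts of indices.
\end{abstract}

\maketitle

\section{The theorem}

Fix a dimension $n$ and a signature. A \emph{natural operator} $P$
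assigns to each metric $g$ of that signature a linear differential
operator $P_g$ on functions, given by a universal polynomial expression
in $g$, $g^{-1}$, the Levi-Civita connection $\nabla$ and the curvature
$R$. That is, $P_gf$ is a fixed finite linear combination of complete
contractions of tensors
\begin{equation}\label{terms}
 \nabla^{r_1}R\otimes\dots\otimes\nabla^{r_p}R\otimes\nabla^{l}f,
 \qquad p\ge0 .
\end{equation}
It is \emph{conformally invariant}, from densities of weight $w$ to
densities of weight $w'$, if
\begin{equation}\label{cov}
 P_{\Omega^2g}(\Omega^wf)=\Omega^{w'}P_gf
\end{equation}
for all $g$ and $f$ and all positive functions $\Omega$. We write
$\Delta_g=\nabla^a\nabla_a$.

\begin{theorem}[Gover--Hirachi \cite{GH}]
Let $n\ge4$ be even and let $k>n/2$ be an integer. Whatever the signature
and the weights $w,w'$, there is no conformally invariant natural operator
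with the same principal part as $\Delta_g^k$.
\end{theorem}

\subsection*{Previous work}
Graham, Jenne, Mason and Sparling \cite{GJMS} constructed such operators
for $n\ge3$ whenever $n$ is odd or $k\le n/2$, and conjectured the theorem.
Graham \cite{Gr} proved the case $(n,k)=(4,3)$, and W\"unsch \cite{W} the
case $(6,4)$. The general proof is that of Gover and Hirachi \cite{GH}.
It is the one cited in the recent survey \cite{CG}, and I know of no
simpler one in the literature. It builds a comparison operator of order
$2k$ by tractor calculus and computes a mixed variation of that operator
in two ways. It also uses the classification of invariant operators on
flat space, normal conformal scales, the Fefferman--Graham obstruction
tensor, and test metrics obtained from Young symmetrisers and branching
from $\mathrm{SL}(n)$ to $\mathrm{SO}(n)$.

In physics the same obstruction appears as poles, at $n=2,4,\dots,2k-2$,
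in the energy--momentum tensor of the field equation $\Delta^kf=0$.
That tensor is computed for small $k$ in \cite{OS,SVZ} and for general
$k$ in \cite{FT}.

\subsection*{What is new}
The contribution of this note is the following argument. Let $B(h,f)$ be
the first variation of $(P_gf)(0)$ at the flat metric in the direction
$h$. We specify a space $\cH$ of directions $h$, and harmonic monomials
$f_d$ of degree $d$, with three properties.
\begin{enumerate}
\item[(a)] For $d=k-n/2+1$, counting indices shows that $B(\,\cdot\,,f_d)$
vanishes on $\cH$.
\item[(b)] A conformal vector field preserves $\cH$ and, from that degree
on, sends $f_d$ to a non-zero multiple of $f_{d+1}$. So the vanishing
persists in all higher degrees.
\item[(c)] For $d=k+1$, the unknown curvature terms of $P$ contribute
nothing to $B(h,f_d)$, while $\Delta_g^k$ contributes a non-zero number
for an explicit $h\in\cH$.
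\end{enumerate}
Steps (b) and (c) are the new part. They make all the tools listed above
unnecessary, and no lower-order coefficient of $P$ has to be found.
The proof quotes nothing beyond the basic formulas of Riemannian geometry.

From \cite{GH} I take the idea of deforming the flat metric to first
order with vanishing linearised obstruction tensor, and of testing on a
harmonic polynomial of degree $k-n/2+1$. Step (a) is a simpler relative of
the index count made there. Lemma~\ref{inv} is standard: in physics it
says that the energy--momentum tensor is a primary field \cite{OS,SVZ,FT}.
Formula \eqref{comm} is the classical identity behind the conformal
invariance of the flat $\Delta^k$ (compare \cite{JV}). Both are proved
below.

\section{The proof}

Put $m=n/2$, so that $k>m\ge2$, and suppose that $P$ exists.

\subsection*{Step 1. Linearisation}
Under $g\mapsto c^2g$ with $c>0$ constant, a complete contraction of
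\eqref{terms} is multiplied by $c^{-N}$, where $N=l+\sum(r_i+2)$ is its
total number of derivatives. Comparing principal parts in \eqref{cov}
gives $w'=w-2k$. So $P_{c^2g}=c^{-2k}P_g$, and the terms with $N\ne2k$ sum
to zero and can be dropped. By commuting derivatives, each remaining
contraction with $p=0$ equals $\Delta_g^kf$ plus terms with $p\ge1$. Hence
\begin{equation}\label{form}
 P_gf=\Delta_g^kf+
 \bigl(\text{terms of type \eqref{terms} with $p\ge1$ and $N=2k$}\bigr).
\end{equation}

Let $\eta=\langle\,\cdot\,,\cdot\,\rangle$ be a constant metric on $\R^n$
of the given signature. From now on indices are raised, lowered and
contracted with $\eta$, and $\Delta=\Delta_\eta$. For a symmetric
$2$-tensor field $h$ and a function $f$, put
\[
 B(h,f)=\frac{d}{dt}\Big|_{t=0}\bigl(P_{\eta+th}f\bigr)(0).
\]
Writing \eqref{form} in coordinates shows that $B(h,f)$ is a linear
combination of complete contractions of the tensors
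\begin{equation}\label{lin}
 \pa^{2k-l}h(0)\otimes\pa^{l}f(0),\qquad 0\le l\le 2k .
\end{equation}
We extend $B$, $\eta$ and all other multilinear expressions to complex
arguments by complex linearity. The operator $P_g$ itself is only used for
real metrics of the given signature.

\subsection*{Step 2. A conformal vector field}
For a constant vector $\kappa$, put
\[
 z=\langle\kappa,x\rangle,\qquad \pa_\kappa=\kappa^a\pa_a,\qquad
 K=z\,x^a\pa_a-\tfrac12\langle x,x\rangle\,\pa_\kappa .
\]
Then
\begin{equation}\label{dK}
 \pa_aK^c=z\,\delta_a^c+\kappa_ax^c-x_a\kappa^c ,
\end{equation}
so $\cL_K\eta=2z\eta$ and $\Delta K^c=(2-n)\kappa^c$. For a number
$\lambda$, define
\[
 K_\lambda f=Kf-\lambda zf,\qquad\qquad \cK h=\cL_Kh-2zh .
\]
The Leibniz rule gives $\Delta(Kf)=K\Delta f+2z\Delta f+(2-n)\pa_\kappa f$
and $\Delta(zf)=z\Delta f+2\pa_\kappa f$. These prove the case $j=1$ of
\begin{equation}\label{comm}
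 \Delta^jK_\lambda
 =K_{\lambda-2j}\,\Delta^j-j(n+2\lambda-2j)\,\pa_\kappa\Delta^{j-1},
\end{equation}
and the general case follows by induction on $j$.

\begin{lemma}\label{inv}
We have $w=k-m$, and for all complex $\kappa$, $h$ and $f$,
\begin{equation}\label{ward}
 B(\cK h,f)+B(h,K_wf)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{ward} is linear in each of $\kappa,h,f$, so we may
take them real. The local flow $\phi_s$ of $K$ satisfies
$\phi_s^*\eta=\Omega_s^2\eta$, with $\Omega_0=1$ and
$\pa_s\Omega_s|_{s=0}=z$. Since $K$ vanishes to second order at the origin,
$\phi_s(0)=0$ and $\Omega_s(0)=1$. Pull $\eta+th$ back by $\phi_s$ and
multiply it by $\Omega_s^{-2}$. Naturality and \eqref{cov} give, for small
$s$ and $t$,
\[
 \Bigl(P_{\eta+t\,\Omega_s^{-2}\phi_s^*h}
 \bigl(\Omega_s^{-w}\phi_s^*f\bigr)\Bigr)(0)
 =\bigl(P_{\eta+th}f\bigr)(0).
\]
Applying $\pa_s\pa_t$ at $s=t=0$ gives \eqref{ward}. Applying $\pa_s$ alone
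gives $(\Delta^kK_wf)(0)=0$. By \eqref{comm}, this says that
$(n+2w-2k)(\pa_\kappa\Delta^{k-1}f)(0)=0$ for all $\kappa$ and $f$.
Hence $w=k-m$.
\end{proof}

\subsection*{Step 3. Test functions and test tensors}
Since $n\ge4$, in any signature there are complex linear coordinates
$u,v,y,z,x_5,\dots,x_n$ in which
\[
 \eta=2\,du\,dv+2\,dy\,dz+\sum_{i\ge5}dx_i^2,\qquad
 \Delta=2\pa_u\pa_v+2\pa_y\pa_z+\sum_{i\ge5}\pa_i^2 .
\]
Fix $\kappa=\pa_y$. Then $\langle\kappa,\kappa\rangle=0$, and
$\langle\kappa,x\rangle$ is the coordinate $z$, in agreement with Step~2.
The monomial
\[
 f_d=v^2z^{d-2}\qquad(d\ge2)
\]
is homogeneous of degree $d$ and independent of $y$, so
\begin{equation}\label{raise}
 K_wf_d=(d-w)f_{d+1}.
\end{equation}
It is also harmonic. Thus $\pa^lf_d(0)=0$ for $l\ne d$, and the tensor
$\pa^df_d(0)$ is symmetric and trace-free.

Let $\cH$ be the space of symmetric $2$-tensors $h$, with complex
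polynomial components, such that
\[
 \kappa^ah_{ab}=0,\qquad h^a{}_a=0,\qquad \pa^ah_{ab}=0,\qquad
 \Delta^mh_{ab}=0 .
\]

\begin{lemma}\label{stable}
If $h\in\cH$, then $\cK h\in\cH$.
\end{lemma}

\begin{proof}
Put $\theta_b=x^ah_{ab}$. The conditions on $h$ give $\kappa^b\theta_b=0$
and
\[
 \pa^b\theta_b=h^b{}_b+x^a\pa^bh_{ab}=0,\qquad
 \Delta^m\theta_b=x^a\Delta^mh_{ab}+2m\,\Delta^{m-1}\pa^ah_{ab}=0 .
\]
By \eqref{dK} and $\kappa^ah_{ab}=0$,
\[
 (\cK h)_{ab}=K(h_{ab})+\kappa_a\theta_b+\kappa_b\theta_a ,
\]
where $K$ acts on each component as on a function. This tensor has zero
trace and zero contraction with $\kappa$, because the same is true of $h$
and $\kappa^a\kappa_a=\kappa^a\theta_a=0$. It is annihilated by $\Delta^m$,
because $\Delta^mK=K_{-n}\Delta^m$ by \eqref{comm}. Finally, \eqref{dK}
and the conditions on $h$ give
\[
 \pa^a(\cK h)_{ab}=(\pa^aK^c)\,\pa_ch_{ab}+\pa_\kappa\theta_b
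 =-x^a\pa_\kappa h_{ab}+x^a\pa_\kappa h_{ab}=0. \qedhere
\]
\end{proof}

\subsection*{Step 4. Vanishing}
Note that $w+1=k-m+1$ is an integer and is at least $2$. We show by
induction on $d$ that
\begin{equation}\label{zero}
 B(h,f_d)=0\qquad\text{for all $h\in\cH$ and all $d\ge w+1$.}
\end{equation}

Let $d=w+1$. In \eqref{lin} only $l=d$ contributes. Since $\pa^df_d(0)$ is
trace-free, a non-zero contraction must pair all $d$ of its indices with
indices of $\pa^{2k-d}h(0)$. The remaining $2k-2d+2=2m$ indices of
$\pa^{2k-d}h(0)$ form $m$ contracted pairs. If one of these pairs contains
an index of $h$ itself, the term is a derivative of the trace or divergence
of $h$. Otherwise it is a derivative of $\Delta^mh$. In both cases it
vanishes.

Now suppose that \eqref{zero} holds for some $d\ge w+1$, and let $h\in\cH$.
By \eqref{raise}, \eqref{ward} and Lemma~\ref{stable},
\[
 (d-w)\,B(h,f_{d+1})=-B(\cK h,f_d)=0 .
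\]
Since $d\ne w$, this completes the induction.

\subsection*{Step 5. Non-vanishing}
Take
\[
 h=y^{k-1}\,du\otimes du,\qquad f=f_{k+1}=v^2z^{k-1}.
\]
With its indices raised, $h$ is $y^{k-1}\pa_v\otimes\pa_v$. The vector
$\pa_v$ is null and orthogonal to $\kappa$, and $y^{k-1}$ is harmonic and
independent of $v$. So $h\in\cH$. We compute $B(h,f)$ from \eqref{form}.

The curvature terms contribute nothing. Those with $p\ge2$ have zero first
variation, since $\eta$ is flat. The first variation of a term with $p=1$
is a complete contraction of $\pa^{2k-2-l}\dot R(0)\otimes\pa^lf(0)$, where
$\dot R$ is the linearised curvature tensor. Only $l=k+1$ can contribute,
which leaves
\[
 \pa^{k-3}\dot R(0)\otimes\pa^{k+1}f(0).
\]
Both factors have $k+1$ indices. The second is trace-free, so a non-zero
contraction must pair every index of one factor with an index of the other.
But the second factor is symmetric and the first is skew in two indices,
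so this contraction vanishes too.

It remains to vary $\Delta_g^k$. The first variation of $\Delta_g$ is
\[
 \dot\Delta=-h^{ab}\pa_a\pa_b-\bigl(\pa_ah^{ab}-\tfrac12\pa^bh^a{}_a\bigr)\pa_b
 =-y^{k-1}\pa_v^2 .
\]
Since $\Delta f=0$,
\[
\begin{aligned}
 B(h,f)&=\sum_{i=0}^{k-1}\bigl(\Delta^i\dot\Delta\,\Delta^{k-1-i}f\bigr)(0)
        =\bigl(\Delta^{k-1}\dot\Delta f\bigr)(0)\\
       &=-2\,(2\pa_y\pa_z)^{k-1}(yz)^{k-1}
        =-2^k\bigl((k-1)!\bigr)^2\ne0 .
\end{aligned}
\]
As $k+1\ge w+1$, this contradicts \eqref{zero}. The theorem is proved.
\qed

\section{Remarks}

\subsection*{Where the hypotheses enter}
Evenness of $n$ makes $m$ an integer. The bound $n\ge4$ provides the
coordinates $u,v,y,z$. The inequality $k>n/2$ ensures that
$f_{w+1}=v^2z^{w-1}$ is a polynomial, so that the induction can start.

\subsection*{The meaning of $\cH$}
For trace-free, divergence-free $h$, the linearised Fefferman--Graham
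obstruction tensor is a non-zero multiple of $\Delta^{n/2}h$. This
motivates the definition of $\cH$, but is not used in the proof.

\subsection*{Oriented manifolds}
The theorem remains true if natural operators may also involve the volume
form. Averaging such an operator over the two local orientations preserves
\eqref{cov} and the principal part, and removes the terms with an odd
number of volume forms. A product of two volume forms can be written in
terms of the metric, so the average is natural in the sense used above.

\end{document}
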